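\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Counting the attractors in the transition from dissipative to conservative dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly damped systems can have very many coexisting attractors. For the single rotor map with kick $f$ and damping $\nu$, numerical work has suggested that their number is finite for every $\nu>0$ and grows as a power of $1/\nu$. We prove such a law on an exponentially long range of dampings, and show that it then breaks down. If $f$ is small and $\nu\ge\exp(-c/\sqrt f)$, every orbit converges to one of finitely many periodic orbits, and the total number of attractors is $(f/\pi\nu)(1+O(f))+O(1)$. This range is optimal up to the value of $c$. We also prove, for every $f>0$, that the number of attractors is infinite for a residual set of all sufficiently small dampings.
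\end{abstract}

\maketitle

\section{Introduction}

Mechanical, optical and biological systems with little friction often have many stable regimes for the same parameter values~\cite{feudel08}. The first quantity one would like to know for such a system is the number of its attractors.

The two extreme cases are familiar. Strong damping usually leaves only a few attractors. A Hamiltonian system has none, but it has a hierarchy of stable islands, and friction turns the centres of some of them into sinks. As the friction is removed, more of this hierarchy becomes visible.

The standard model for this process is the single rotor map, with kick $f$ and damping $\nu$. Feudel, Grebogi, Hunt and Yorke~\cite{feudel96} counted its attracting fixed points. Rodrigues, de Moura and Grebogi~\cite{rmg} searched numerically for attractors of all periods at $f=4$ and fitted the law $1.26\,\nu^{-1.21}$. They inferred that the total is finite for each $\nu>0$, in the spirit of Palis' conjecture~\cite{palis}. Perturbation theory gives conditions for individual resonances to survive friction in related models~\cite{biasco,bdg}. It does not exclude further attractors, and we know of no earlier upper bound for the total in a regime where that total is large. In the opposite direction, Newhouse~\cite{newhouse} and Robinson~\cite{robinson} obtained infinitely many sinks in certain parameter intervals near a dissipative homoclinic tangency, and Duarte~\cite{duarte} proved the conservative analogue. These results do not say which dampings of the rotor are affected.

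In this paper we count all the attractors of the weakly kicked rotor, down to dampings that are exponentially small in $1/\sqrt f$. We show that finiteness first fails on this scale. We then show that, for any kick, a whole interval $(0,\nu_0)$ of dampings is a Newhouse interval.

Section~\ref{sec.N} introduces the map and states the results. In Sec.~\ref{sec.top} we show that each orbit is eventually confined near one resonance. In Sec.~\ref{sec.flow} we describe the motion there by an effective flow and complete the count. Section~\ref{sec.ham} deals with smaller dampings, and Sec.~\ref{sec.con} concludes. An averaging lemma is proved in the Appendix.

\section{Number of Periodic Attractors}\label{sec.N}

\subsection{Single Rotor Map}

The map is
\[
T(x,y)=\bigl(x+y,\ (1-\nu)y+f\sin(x+y)\bigr),
\]
with $x$ taken modulo $2\pi$, $f>0$ and $0<\nu<1$. If we lift $x$ to the real line, its orbits satisfy
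\begin{equation}\label{orbit}
y_n=x_{n+1}-x_n,\qquad y_n=(1-\nu)y_{n-1}+f\sin x_n .
\end{equation}
Hence $\limsup\nu|y_n|\le f$. The Jacobian is $1-\nu$, and for a closed curve $\mathcal C$ going once round the cylinder,
\begin{equation}\label{area}
\oint_{T\mathcal C}y\,dx=(1-\nu)\oint_{\mathcal C}y\,dx .
\end{equation}
A \emph{periodic attractor} is an asymptotically stable periodic orbit. We write $N(f,\nu)$ for their number, which may be infinite.

The fixed points are given by $y=2\pi m$ and $f\sin x=2\pi\nu m$, with $m\in\mathbb Z$. The trace of $DT$ there is $2-\nu+f\cos x$. For $f<2$, each $m$ with $2\pi\nu|m|<f$ therefore gives one sink and one saddle. In the case of equality they merge in a non-degenerate saddle-node, which is not an attractor. So, as in Ref.~\cite{feudel96}, the number of attracting fixed points is
\[
N_1=2\left\lceil \frac{f}{2\pi\nu}\right\rceil-1 .
\]

\subsection{On the General Behaviour}

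\begin{theorem}\label{t1}
There are constants $f_*,c_*,C_*>0$ with the following property. If $0<f\le f_*$ and $\exp(-c_*/\sqrt f)\le\nu<1$, then $T$ has finitely many periodic orbits, every orbit converges to one of them, and
\[
N_1\le N(f,\nu)\le N_1+C_*\frac{f^2}{\nu}.
\]
\end{theorem}

In this range there are thus no chaotic or quasiperiodic attractors, and the finiteness predicted by Palis holds at every parameter. The total number of attractors is $(f/\pi\nu)(1+O(f))+O(1)$, and it becomes exponentially large in $1/\sqrt f$ at the end of the range. Apart from the value of $c_*$, the range cannot be enlarged.

\begin{theorem}\label{t2}
For small $f$, the map has a horseshoe whenever $\nu\le\exp(-20/\sqrt f)$. Between $\exp(-20/\sqrt f)$ and $\exp(-c_*/\sqrt f)$ there is an interval in which $N(f,\nu)=\infty$ for a residual set of $\nu$.
\end{theorem}

The last result needs no smallness of the kick, and so includes $f=4$.

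\begin{theorem}\label{t3}
For every $f>0$ there is $\nu_0>0$ such that $N(f,\nu)=\infty$ for a residual subset of $(0,\nu_0)$.
\end{theorem}

Theorem~\ref{t1} is elementary for $\nu>f/2$. Multiplying (\ref{orbit}) by $y_n$ shows that $\mathcal E_n=\frac12(1-\nu)y_{n-1}^2+f\cos x_n$ satisfies $\mathcal E_{n+1}-\mathcal E_n\le-(\nu-f/2)y_n^2$. Hence $y_n\to0$ and $\sin x_n\to0$, and the orbit tends to $(0,0)$ or $(\pi,0)$.

For the remaining dampings we fix a small absolute constant $\delta\le1/(2e)$ and put
\[
Q=\lfloor\delta/\sqrt f\rfloor,\qquad \eps=1/Q .
\]
Throughout Secs.~\ref{sec.top} and~\ref{sec.flow}, $f$ is small and
\begin{equation}\label{range}
e^{-c_0Q}\le\nu\le f ,
\end{equation}
where the absolute constant $c_0\le1/2$ is chosen in Sec.~\ref{sec.flow}. We can then take $c_*=c_0\delta/2$. The constants $c$, $C$ and those in $O(\cdot)$ do not depend on $\delta$, $f$, $\nu$ or the resonance considered.

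\section{Topology of the phase space}\label{sec.top}

We cover the phase space by neighbourhoods of resonances, following the idea of Lochak~\cite{lochak}. Resonances of high order will act as one-way barriers between them.

\subsection{Resonant Curves}

Let $\omega=2\pi p/q$ in lowest terms, with $p\in\mathbb Z$ and $1\le q\le Q$. Put $A_q=2q^{-2}(e^2fq^2)^q$. Since $fq^2\le\delta^2$, we have
\begin{equation}\label{Aq}
A_q\le\frac{\eps^2}{q^2},\qquad \sum_{q=2}^Q qA_q\le Cf^2,\qquad A_q\le2^{1-Q}\ \text{ if } q>Q/2 .
\end{equation}

\begin{lemma}\label{hull}
There are real-analytic $2\pi$-periodic functions $u,g$ such that $\varphi(\theta)=\theta+u(\theta)$ satisfies
\[
\varphi(\theta+\omega)-2\varphi(\theta)+\varphi(\theta-\omega)=f\sin\varphi(\theta)-g(\theta).
\]
For $|\mathrm{Im}\,\theta|\le2$ we have $|u|\le\delta^2$, $|u(\theta+\omega)-u(\theta)|\le3fq$ and $|g|\le A_q$. If $q=1$ then $u=0$.
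\end{lemma}

\emph{Proof.} Use the Banach algebra norm $\|u\|=\sum|\hat u_k|e^{\sigma|k|}$, with $e^\sigma=1/(fq^2)$. For $\|u\|\le0.1$, both $f\sin(\theta+u)$ and $f\cos(\theta+u)$ have norm at most $1.2/q^2$.

Let $\Pi$ be the projection on the Fourier modes divisible by $q$. On the other modes the second difference $\mathcal D$ is multiplication by $-4\sin^2(k\omega/2)$, and $|\sin(k\omega/2)|\ge2/q$. So $u\mapsto\mathcal D^{-1}(1-\Pi)f\sin(\theta+u)$ is a contraction of the set of odd real functions with $\|u\|\le0.1$. Take its fixed point, and let $g=\Pi f\sin(\theta+u)$.

The first difference of $u$ has norm at most $0.3/q$. The functions $u$ and $g$ are odd, so $u$ has only modes $|k|\ge1$ and $g$ has only modes $|k|\ge q$. Restriction to $|\mathrm{Im}\,\theta|\le2$ gains the factors $e^2fq^2$ and $(e^2fq^2)^q$, respectively. This gives the three bounds. \qed

In particular $\varphi'=1+O(\delta^2)$ and $\varphi''=O(\delta^2)$ for $|\mathrm{Im}\,\theta|\le3/2$. We write $\Gamma(\theta)=\varphi(\theta+\omega)-\varphi(\theta)=\omega(1+O(\delta^2))$.

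Given an orbit, define
\[
x_n=\varphi(\theta_n),\qquad J_n=\theta_{n+1}-\theta_n-\omega .
\]
Then
\begin{align*}
y_n-\Gamma(\theta_n)&=\varphi(\theta_n+\omega+J_n)-\varphi(\theta_n+\omega),\\
b_n:=y_{n-1}-\Gamma(\theta_n-\omega)&=\varphi(\theta_{n-1}+J_{n-1})-\varphi(\theta_{n-1}).
\end{align*}
These quantities have the signs of $J_n$ and $J_{n-1}$, respectively. By Lemma~\ref{hull}, Eq.~(\ref{orbit}) becomes
\begin{equation}\label{key}
y_n-\Gamma(\theta_n)=b_n+g(\theta_n)-\nu y_{n-1}=(1-\nu)b_n+g(\theta_n)-\nu\Gamma(\theta_n-\omega).
\end{equation}

\subsection{Barriers}

\begin{lemma}\label{confine}
For every orbit there is a reduced fraction $p/q$, with $q\le Q$, such that $|x_{n+q}-x_n-2\pi p|\le8\pi\eps$ for all large $n$.
\end{lemma}

\emph{Proof.} Call $\omega$ a \emph{barrier} if $Q/2<q\le Q$. For a barrier, (\ref{range}) and (\ref{Aq}) give $\nu|\Gamma|\ge\pi\nu\eps>|g|$. If $\omega>0$, Eq.~(\ref{key}) shows that $J_{n-1}\le0$ implies $J_n<0$. If $\omega<0$, then $J_{n-1}\ge0$ implies $J_n>0$. In both cases $J_n$ eventually has a constant strict sign.

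As $y_n$ is bounded, this sign is positive for very negative barriers and negative for very positive ones. So there are consecutive barriers $\omega_-<\omega_+$ whose signs are $+$ and $-$, respectively.

Two neighbours $p/q$ and $p'/q'$ in the Farey sequence of order $Q$ satisfy $|pq'-p'q|=1$ and $q+q'>Q$. At least one of them therefore gives a barrier. Hence at most one resonance with $q\le Q$ lies strictly between $\omega_-$ and $\omega_+$. Let $\omega=2\pi p/q$ be that resonance, or let $\omega=\omega_-$ if there is none. In either case $q|\omega_\pm-\omega|\le4\pi\eps$.

In the coordinates belonging to $\omega_+$, we have for large $n$
\[
x_{n+q}<\varphi_+(\theta_n^++q\omega_+)=\varphi_+\bigl(\theta_n^++q(\omega_+-\omega)\bigr)+2\pi p\le x_n+2\pi p+8\pi\eps .
\]
The barrier $\omega_-$ gives the lower bound in the same way. \qed

\subsection{Motion near a Resonance}

Fix an orbit and the fraction given by Lemma~\ref{confine}. By the symmetry $(x,y)\mapsto(-x,-y)$ we may assume $p\ge0$. Put
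\[
P=\varphi'(\theta)\bigl(y-\Gamma(\theta)\bigr).
\]
Then $y\,dx=P\,d\theta+\Gamma\varphi'\,d\theta$, so the coordinates $(\theta,P)$ preserve area. Let $a(\theta)=1/[\varphi'(\theta)\varphi'(\theta+\omega)]=1+O(\delta^2)$. Taylor's formula and (\ref{key}) give, for small $P$,
\begin{align}
J_n&=a(\theta_n)P_n+O(P_n^2),\label{J}\\
P_n-P_{n-1}&=\varphi'(\theta_n)\bigl[g(\theta_n)-\nu y_{n-1}\bigr]+O(P_{n-1}^2).\label{P}
\end{align}
These formulas also hold for complex orbits with $|\mathrm{Im}\,\theta|\le5/4$.

We shall use the following estimate twice. Let $p>0$ and consider a real or complex orbit segment of $q$ steps. Write $M=\max|P_j|$ and $s=|J_0+\dots+J_{q-1}|$, and suppose that $qM=O(\delta^2+\eps)$. Since $\omega\ge2\pi/q$, we have $y_j=\omega(1+O(\delta^2+\eps))$. Equations (\ref{P}) and (\ref{J}) then give
\[
|P_j-P_0|\le Cq(A_q+\nu\omega+M^2),\qquad
q|P_0|\le s+q\max_j|P_j-P_0|+C(\delta^2+\eps)qM .
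\]
For small $\delta$ the terms containing $M$ can be absorbed, which leaves
\begin{equation}\label{seg}
M\le C\bigl(s/q+qA_q+q\nu\omega\bigr).
\end{equation}

\begin{lemma}\label{bounds}
We have $\limsup|P_n|\le C\eps/q$, $\nu\omega\le C\eps^2/q^2$ and $q\nu\le C\eps^2$. If the orbit satisfies $x_{n+q}=x_n+2\pi p$, then $\nu\omega\le CA_q$.
\end{lemma}

\emph{Proof.} If $p=0$, then $q=1$, $P=y$ and $\nu\le f\le\eps^2$, so Lemma~\ref{confine} suffices.

Let $p>0$ and let $n$ be large. Then $|y_n-y_{n-1}|\le3f$, and the mean of $y$ over $q$ steps is $\omega+O(\eps/q)$. Also $\Gamma=\omega+O(fq)$. So $P_n=O(fq+\eps/q)$, that is, $qP_n=O(\delta^2+\eps)$. Thus (\ref{seg}) applies with $s\le16\pi\eps$.

Put $M_*=\limsup|P_n|$. Averaging (\ref{P}) over a long time gives $\nu\omega\le C(A_q+M_*^2)$. Insert this in (\ref{seg}) and absorb $qM_*^2$. Using $q^2A_q\le1$, we find
\[
M_*\le C(s/q+qA_q),\qquad \nu\omega\le C(A_q+s^2/q^2).
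\]
The claims follow from (\ref{Aq}) and $\omega\ge2\pi/q$, with $s=0$ in the periodic case. \qed

Now put $w=qP/\eps$, and let $G$ be $T^q$ followed by $\theta\mapsto\theta-2\pi p$. Our orbit eventually satisfies $|w|\le K$, for an absolute constant $K$.

Consider the complex domain $D=\{|\mathrm{Im}\,\theta|<1,\ |w|<K+2\}$. By (\ref{P}) and Lemma~\ref{bounds}, each of the $q$ steps from a point of $D$ changes $P$ by $O(\eps^2/q^2)$. Summing (\ref{J}), we obtain on $D$
\begin{equation}\label{G}
G(\theta,w)=\bigl(\theta+\eps\bar a(\theta)w+O(\eps^2),\ w+O(\eps)\bigr),
\end{equation}
where $\bar a(\theta)=q^{-1}\sum_{j<q}a(\theta+j\omega)=1+O(\delta^2)$.

The Jacobian of $G$ is $e^{-\kappa}$, with $\kappa=-q\ln(1-\nu)$. Equation (\ref{area}) becomes
\begin{equation}\label{flux}
\oint_{G\mathcal C}(w+\Omega)\,d\theta=e^{-\kappa}\oint_{\mathcal C}(w+\Omega)\,d\theta,
\qquad \Omega=\frac{q}{2\pi\eps}\int_0^{2\pi}\Gamma\varphi'\,d\theta=\frac{q\omega}{\eps}(1+O(\delta^2)).
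\end{equation}
In particular $\Omega\ge\pi/\eps$ when $p>0$.

\section{Effective Flow}\label{sec.flow}

\subsection{A Lyapunov Function}

Write $G=\mathrm{id}+\eps V$ and $\gamma=\kappa/\eps$, so that $\nu\le\gamma\le C\eps$. Lemma~\ref{avg} of the Appendix provides a real-analytic vector field $Y$ on $\{|\mathrm{Im}\,\theta|<1/2,\ |w|<K+1\}$. Its time-$\eps$ map $Y^\eps$ satisfies
\begin{equation}\label{Y}
Y-V=O(\eps|V|),\qquad |Y^\eps-G|\le\eta|V|,\qquad |\mathrm{div}\,Y+\gamma|\le\eta,
\end{equation}
with $\eta=e^{-c_1Q}$ and $c_1>0$ absolute. We choose $c_0\le c_1/2$. Then $\eta\eps^{-2}=o(\gamma)$ as $f\to0$: the damping dominates the error of averaging.

By (\ref{G}) we may use $v=Y_1(\theta,w)$ as a coordinate in place of $w$. The flow becomes
\[
\dot\theta=v,\qquad \dot v=B(\theta,v)=F(\theta)+O(v),
\]
and the area form becomes $\rho\,d\theta\wedge dv$ with $1/2\le\rho\le2$. The function
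\[
E=v^2+F(\theta)^2
\]
is comparable to $|Y|^2$ and to $|V|^2$. So the fixed points of $G$ are the points with $v=F(\theta)=0$. Define
\[
H(\theta,v)=\int_0^v\rho(\theta,s)\,s\,ds-\int_0^\theta\rho(t,0)F(t)\,dt .
\]
The divergence estimate reads $\partial_\theta(\rho v)+\partial_v(\rho B)=(-\gamma+O(\eta))\rho$. Integrating it in $v$ gives
\begin{equation}\label{H}
H_v=\rho v,\qquad H_\theta=-\rho B+(-\gamma+O(\eta))\int_0^v\rho\,ds .
\end{equation}

Next we join the points of our $G$-orbit by a path. On each time interval of length $\eps$, follow the flow from the current point. Add to $\theta(t)$ the cubic polynomial that vanishes to second order at the start and corrects $\theta$ and $\dot\theta$ at the end. By (\ref{Y}), this gives a $C^1$, piecewise $C^2$ function $\theta(t)$. With $v=\dot\theta$, it satisfies
\[
\dot v=B(\theta,v)+O(\eta\eps^{-2}\sqrt E).
\]
Along this path $|\dot E|\le CE$. By (\ref{H}), $\dot H$ lies between $-3\gamma v^2$ and $-\gamma v^2/3$, up to an error $o(\gamma)E$. Moreover
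\begin{equation}\label{cross}
\tfrac12F^2-Cv^2\le\frac{d}{dt}(vF)\le CE .
\end{equation}
We add the cross term customary for damped oscillators~\cite{hj}. For a small absolute constant $\beta$, the function $\mathcal L=H-\beta\gamma vF$ satisfies
\begin{equation}\label{L}
-C\gamma E\le\dot{\mathcal L}\le-c\gamma E .
\end{equation}
This function is defined for $\theta\in\mathbb R$, and it increases by
\[
\Phi=-\int_0^{2\pi}\rho(\theta,0)F(\theta)\,d\theta
\]
when $\theta$ increases by $2\pi$.

If $p=0$, then $G=T$ and $Y$ are odd, so $\Phi=0$. In this case $F\not\equiv0$, because the fixed points of $T$ are isolated.

If $p>0$, transport the circle $w=0$ by the flow. The rate of change of $\oint w\,d\theta$ is
\[
\oint(Y_2\,d\theta-Y_1\,dw)=\oint\rho(B\,d\theta-v\,dv)=-\Phi+O(\gamma),
\]
by (\ref{H}). By (\ref{flux}) and (\ref{Y}), the total change in time $\eps$ is $-2\pi\Omega(1-e^{-\kappa})+O(\eta)$. Therefore
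\begin{equation}\label{Phi}
\Phi\ge\gamma/\eps ,
\end{equation}
and again $F\not\equiv0$.

Thus $F$ always has finitely many zeros modulo $2\pi$. If $\mathcal L$ is bounded below along the path, then $\int E\,dt<\infty$ by (\ref{L}), and so $E\to0$. The path then converges to a fixed point of $G$. This settles the case $p=0$.

\subsection{Absence of Rotation}

The only other possibility is that $p>0$ and $\theta(t)\to-\infty$. We now exclude it.

First, $\theta(t)$ has no local minimum. Suppose that $t_1$ is one, so that $v(t_1)=0$, and put $F_1=F(\theta(t_1))$. If $F_1=0$, the path is constant from then on, since $|\dot E|\le CE$. So $F_1>0$.

For an absolute time $\tau>0$ we then have $v>0$ and $E\ge F_1^2/2$ on $(t_1,t_1+\tau]$. By (\ref{L}),
\[
\mathcal L(t)\le\mathcal L(t_1)-c\gamma F_1^2\qquad\text{for } t\ge t_1+\tau .
\]
But on the line $\theta=\theta(t_1)$ we have
\[
\mathcal L\ge\mathcal L(t_1)+v^2/4-\beta\gamma|v|F_1\ge\mathcal L(t_1)-\beta^2\gamma^2F_1^2 .
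\]
As $\gamma$ is small, the path never returns to this line. It stays to its right, contrary to $\theta\to-\infty$.

It follows that $\theta$ is non-increasing after some time $t_0$. Put $d=\theta(t_0)-\theta(t)$. Since $v$ is bounded and of one sign, $\int_{t_0}^tv^2\le Cd$. Then (\ref{cross}) gives $\int_{t_0}^tE\le C(d+1)$. By (\ref{L}),
\[
\frac{\Phi d}{2\pi}-C\le\mathcal L(t_0)-\mathcal L(t)\le C\gamma(d+1).
\]
Letting $d\to\infty$ contradicts (\ref{Phi}).

We have proved that every orbit converges to a periodic orbit with $x_{n+q}=x_n+2\pi p$, where $p/q$ is reduced and $q\le Q$. In particular, every periodic orbit is of this type.

\subsection{The Count}

Suppose that $q\ge2$ and that $p>0$ carries a periodic orbit. By Lemma~\ref{bounds}, $\nu\omega\le CA_q$.

By (\ref{G}), there is an analytic function $w_*(\theta)=O(\eps)$ on $|\mathrm{Im}\,\theta|<1/2$ such that
\[
G(\theta,w_*(\theta))=\bigl(\theta,\ w_*(\theta)+R(\theta)\bigr).
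\]
Each periodic orbit of this type gives a real zero of $R$, and different orbits give different zeros. Applying (\ref{flux}) to the graph of $w_*$ yields
\[
\Bigl|\int_0^{2\pi}R\,d\theta\Bigr|\ge c\kappa\Omega\ge c\,q^2\nu\omega/\eps .
\]
The complex orbit segment that starts at $(\theta,w_*(\theta))$ has $s=0$. So (\ref{seg}) gives $|R|\le Cq^2A_q/\eps$ in the whole strip.

Jensen's formula now bounds the number of real zeros of $R$ per period by $C[1+\ln(p_q/p)]$. Here $p_q=CqA_q/\nu$, with $C$ so large that $p\le p_q$. Summing over $1\le p\le p_q$, and doubling to include negative $p$, leaves at most $Cp_q$ orbits of period $q$.

By (\ref{Aq}), there are at most $Cf^2/\nu$ periodic orbits of period greater than one. This proves Theorem~\ref{t1}. \qed

\section{Towards the Hamiltonian limit}\label{sec.ham}

We use the following classical facts~\cite{newhouse,robinson,pt}. Suppose that a family generically unfolds a quadratic homoclinic tangency of a dissipative saddle. Then there are parameters arbitrarily close to the tangency with sinks of arbitrarily large period. There are also intervals, arbitrarily close to it, in which a residual set of parameters has infinitely many sinks.

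\subsection{The Threshold}

That exponentially small damping competes with the splitting of separatrices is a known idea~\cite{hms}. We use it to prove Theorem~\ref{t2}.

Put $h=\sqrt f$ and $\lambda=\nu/h$. In the variables $(x,y/h)$, the map is a step of size $h$ of a consistent scheme for $\ddot x+\lambda\dot x=\sin x$. For small $h$ and $\lambda$, the upper unstable separatrix of $(0,0)$ and the upper stable separatrix of $(2\pi,0)$ are graphs over $|x-\pi|\le1$. Let $S(x,\lambda)$ be the first minus the second.

As $h\to0$, $S$ converges in $C^2$ to the corresponding function for the pendulum (compare Ref.~\cite{fs}). Indeed, parametrise either separatrix by $x_n=\xi(\Lambda^n\zeta)$, where $\Lambda$ is its multiplier. The divisors $(\Lambda^k-1)(1-(1-\nu)\Lambda^{-k})-f$, $k\ge2$, are bounded below in modulus by a multiple of $f$, also for small complex $\lambda$. So the power series $\xi$ converges on a fixed disc, and $O(1/h)$ further steps cover the interval. In particular $S$ is uniformly bounded in $C^2$, and $\partial_\lambda S\le-c<0$.

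Gelfreich~\cite{gelfreich} proved that, for $\nu=0$, these separatrices cross on $x=\pi$ at an angle asymptotic to a positive multiple of $h^{-2}e^{-\pi^2/h}$. Thus $\alpha=|\partial_xS(\pi,0)|\ge e^{-\pi^2/h}$. By the $C^2$ bound, a simple zero of $S$ persists for $\lambda\le c\alpha^2$. Since $2\pi^2<20$, there is a transverse homoclinic orbit, and hence a horseshoe, for all $\nu\le e^{-20/h}$.

Now increase $\lambda$ to the value $\lambda_*$ at which $\max_xS=0$. There $S\not\equiv0$, because coinciding separatrices would violate (\ref{area}). So $S$ has an isolated zero of even order. Near it, the curves cross for $\lambda<\lambda_*$ and are disjoint for $\lambda>\lambda_*$.

Takens~\cite{takens} proved that, in a real-analytic family, such an inevitable tangency is accumulated by generically unfolding quadratic tangencies, provided that the ratio of the logarithms of the multipliers is not constant. Here that ratio is analytic in $\nu$ and equals $-1$ only at $\nu=0$. We therefore obtain the required interval near $h\lambda_*>e^{-20/h}$. By Theorem~\ref{t1}, it lies below $e^{-c_*/h}$. \qed

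\subsection{A Tangency for Every Kick}

From now on $f>0$ is arbitrary. The translation $y\mapsto y-2\pi m$ turns $T$ into
\begin{equation}\label{Tmu}
T_{\mu,\nu}(x,y)=\bigl(x+y,\ (1-\nu)y-\mu+f\sin(x+y)\bigr),\qquad \mu=2\pi\nu m .
\end{equation}
We first treat $\mu$ as a free parameter and set $\nu=0$.

\begin{lemma}\label{tang}
For every $f>0$, the area-preserving family $\mu\mapsto T_{\mu,0}$ generically unfolds a quadratic homoclinic tangency.
\end{lemma}

Takens' theorem does not apply here, since the multipliers have product one. We borrow his idea of lowering the order through a secondary tangency. The starting point is the depinning of a front, which we treat by the usual method of sub- and supersolutions~\cite{angenent}.

\emph{Proof. Step 1: the last kink.} Orbits satisfy
\[
\Delta x_n:=x_{n+1}-2x_n+x_{n-1}=f\sin x_n-\mu .
\]
For $0\le\mu<f$ there is a saddle at $x=a:=\arcsin(\mu/f)$. A \emph{kink} is an increasing solution with limits $a$ and $a+2\pi$. On the cylinder it is a homoclinic orbit. A non-constant, non-decreasing solution is strictly increasing, since its increments solve a linear three-term recurrence.

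A kink exists for $\mu=0$. The unstable branch of $0$ contains an orbit that increases to $x_0=\pi$, and we continue it by $x_n=2\pi-x_{-n}$.

There is no kink for $\mu$ near $f$. The increments of a kink grow only while $x_n<\pi-a$, so they are all at most $\pi-2a+f-\mu$, which is small. Some $x_n$ is then close to $3\pi/2$, where the next increment would be negative.

Limits of kinks, normalised by $x_0\le3\pi/2<x_1$, are kinks. The only alternative is that the limit starts from $\pi-a$. Its increments would then be non-increasing with limit $0$ at $-\infty$, so it would be constant, which is impossible.

Hence there is a largest $\mu_*\in[0,f)$ with a kink. Call that kink $x$.

\emph{Step 2: a positive tangent vector.} Let $L=-\Delta+f\cos x_n$ on $\ell^2(\mathbb Z)$. Its essential spectrum is positive. We claim that there is no bounded sequence $z$, non-negative for large $|n|$, with $\inf_n(Lz)_n>0$.

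Suppose there is one. Take $t>0$ small and then $\mu'$ slightly above $\mu_*$. Then $x+tz$ is a supersolution for $\mu'$, and a far shift $(x_{n-j})$ is a subsolution lying below it. Starting from the subsolution, iterate the order-preserving map
\[
X\mapsto X+\frac{\Delta X-f\sin X+\mu'}{2+f}.
\]
The iterates increase to a non-decreasing solution between the two. This is a kink for $\mu'$, a contradiction.

If $\inf\mathrm{spec}\,L>0$, then $z=L^{-1}1$ is such a sequence. If $\inf\mathrm{spec}\,L<0$, with ground state $\psi>0$, then $z=t'-\psi$ is one for small $t'>0$. Hence $\inf\mathrm{spec}\,L=0$, and $L\psi=0$ for an exponentially decaying $\psi>0$.

The invariant curves are therefore tangent along the kink. The tangency unfolds with non-zero speed, because the Melnikov sum $\sum\psi_n$ is positive. So nearby homoclinic orbits, all of which are kinks, form an analytic curve $\mu=M(s)\le\mu_*$, where $s$ parametrises the unstable branch.

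The function $M$ is not constant. Otherwise analyticity and the compactness in Step 1 would make the two branches coincide. Ushiki's theorem~\cite{ushiki} forbids this for a map that extends to an automorphism of $\mathbb C^2$. We may thus choose $s$ so that $M(s)=\mu_*-s^{2k}$. If $k=1$ we are done, so let $k\ge2$.

\emph{Step 3: orbits with two kinks.} In Moser's area-preserving coordinates~\cite{moser} near the saddle, the map is $(\xi,\zeta)\mapsto(\Lambda\xi,\zeta/\Lambda)$, with $\Lambda=\Lambda(\xi\zeta,\mu)$ analytic. Orient both axes by increasing $x$.

The passage along the kink takes $(\xi(s),\zeta)$, where $\xi>0$ and $\xi'>0$, to
\[
\Bigl(U(s,\mu)(\mu-\mu_*+s^{2k})+W(s,\mu)\zeta+O(\zeta^2),\ \ Z(s,\mu)+O(\zeta)\Bigr).
\]
At $(0,\mu_*)$ we have $U\ne0$ and $Z<0$. Also $Z_s>0$ there, because $\psi>0$. Since the Jacobian is one, $W<0$.

Consider an orbit that leaves $(\xi(s),0)$, makes one passage, spends $n$ steps near the saddle and reaches $\xi=\xi(t)$. We ask that a second passage take it to the stable manifold. Put
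\[
r^{2k}=\Lambda(0,\mu_*)^{-n},\qquad s=r\sigma,\qquad t=r\tau,\qquad \mu=\mu_*+r^{2k}\hat\mu .
\]
For bounded $(\sigma,\tau,\hat\mu)$ the two conditions are
\begin{equation}\label{two}
\hat\mu+\sigma^{2k}=\mathcal A(r\sigma,r\tau)+O(nr^{2k}),\qquad
\hat\mu+\tau^{2k}=\mathcal B(r\sigma,r\tau)+O(nr^{2k}).
\end{equation}
The remainders are analytic and are $o(r^2)$ as $n\to\infty$. The main terms, evaluated at $\mu_*$, are
\[
\mathcal A(s,t)=\frac{\xi(t)}{U(s)},\qquad \mathcal B(s,t)=-\frac{Z(s)W(t)}{U(t)} .
\]
Each is a function of $s$ times a function of $t$. At the origin they have opposite signs, and $\mathcal A_t\ne0\ne\mathcal B_s$. These properties are symmetric under exchange of the two passages, so we may assume $\mathcal A_0>\mathcal B_0$ for the values at the origin.

For large $n$, the implicit function theorem solves (\ref{two}) for $\sigma$ and $\hat\mu$ as analytic functions of $\tau$ in a fixed small disc, with
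\[
\sigma(\tau)=(\mathcal A_0-\mathcal B_0+\tau^{2k})^{1/2k}+O(r).
\]
If $\mathcal B_t(0,0)\ne0$, then $|\hat\mu'(0)|\asymp r$. Otherwise $\mathcal B_t(s,0)\equiv0$, by the product form. Differentiating the difference of the two equations then gives $|\sigma'(0)|\asymp r$, and the second equation gives $|\hat\mu'(0)|\asymp r^2$. In both cases
\[
\hat\mu''(\tau)=-2k(2k-1)\tau^{2k-2}(1+O(r))+O(r^2).
\]
So $\hat\mu'$ has a real zero with $|\tau|\asymp|\hat\mu'(0)|^{1/(2k-1)}\ge c\,r^{2/(2k-1)}$. At this zero $\tau^{2k-2}\gg r^2$, and hence $\hat\mu''\ne0$.

These homoclinic orbits thus form a regular curve on which $\mu$ has a non-degenerate critical point. This is a generically unfolding quadratic tangency. \qed

\subsection{All Small Dampings}

We use Duarte's theorem~\cite{duarte} in the form in which it is proved; see also Ref.~\cite{gorodetski}. Near a generically unfolding quadratic homoclinic tangency of a smooth area-preserving family, there is a parameter interval $I$ on which the following hold.
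\begin{enumerate}
\item[(a)] An iterate has a horseshoe whose stable and unstable foliations have a curve of quadratic tangencies.
\item[(b)] The Cantor sets $K^s,K^u$ that the leaves cut on this curve move with non-zero relative speed. Their convex hulls overlap, and neither lies in a gap of the other.
\item[(c)] Their lateral thicknesses satisfy $\tau_L(K^s)\tau_R(K^u)>1$ and $\tau_R(K^s)\tau_L(K^u)>1$.
\end{enumerate}
Here $\tau_L$ is the infimum, over the gaps, of the length of the adjacent Markov interval on the left divided by the length of the gap. The thickness $\tau_R$ is defined likewise on the right.

Area preservation is needed to obtain (a)--(c), but not to use them. The foliations of a horseshoe vary continuously in $C^1$ under smooth perturbations. The lateral thicknesses are continuous by the same bounded distortion argument as the ordinary thickness~\cite{pt}. So, after shrinking $I$, (a)--(c) hold for every $C^\infty$-close family, conservative or not.

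For such a family, Moreira's gap lemma~\cite{moreira} gives $K^s\cap K^u\ne\emptyset$ throughout $I$. The leaves of a periodic point of the horseshoe are dense in both Cantor sets, and the relative speed is non-zero. Hence generically unfolding quadratic homoclinic tangencies occur for a dense set of parameters in $I$.

Apply this to the family of Lemma~\ref{tang}. By shrinking $I$ and using the symmetry $(x,y,\mu)\mapsto(-x,-y,-\mu)$, we may take $I=[\mu_1,\mu_2]$ with $0<\mu_1<\mu_2$. As $m\to\infty$, the families
\[
I\ni\mu\longmapsto T_{\mu,\,\mu/(2\pi m)}
\]
converge to $\mu\mapsto T_{\mu,0}$ in $C^\infty$ on compact sets. By (\ref{Tmu}), each of them is the rotor itself, with $\nu=\mu/(2\pi m)$.

So, for all large $m$, generic tangencies of the rotor are dense in $(\mu_1/2\pi m,\ \mu_2/2\pi m)$. These intervals overlap for large $m$, and their union contains an interval $(0,\nu_0)$.

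All the saddles are dissipative, since the Jacobian is $1-\nu$. For each $j$, the set of $\nu$ with a sink of period greater than $j$ is therefore open and dense in $(0,\nu_0)$. The intersection of these sets is residual, which proves Theorem~\ref{t3}. \qed

\section{Conclusion}\label{sec.con}

For a weakly kicked rotor, the transition to conservative dynamics takes place when $\ln(1/\nu)$ is of order $1/\sqrt f$. For larger damping all motion is asymptotically periodic, and the total number of attractors obeys a power law with exponent one. On that scale, horseshoes and infinitely many attractors appear. For any kick, every sufficiently small damping can be approximated by dampings with infinitely many attractors. No finite law for the total number can therefore hold for all small $\nu$, and the fit of Ref.~\cite{rmg} must be read as a law for the attractors detected at finite resolution.

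Some questions remain open. The residual sets above may have measure zero, as Ref.~\cite{lalli} suggests, so they do not contradict Palis' conjecture for typical parameters. We have not estimated $\nu_0$ at $f=4$, nor treated the H\'enon map. We expect, but have not proved, that Theorem~\ref{t1} holds for every $c_*<\pi^2$.

\section*{Appendix}
\subsubsection*{On Near-Identity Maps}

The following lemma is a version of Neishtadt's theorem~\cite{neishtadt}, and we follow the proof of Gelfreich and Vieiro~\cite{gv}. We need two additions: an error proportional to $|V|$, and control of the divergence.

\begin{lemma}\label{avg}
Let $G=\mathrm{id}+\eps V$ have constant Jacobian $e^{-\kappa}$. Suppose that $V$ is real-analytic, $2\pi$-periodic in $\theta$, and bounded on $D$ by an absolute constant. For small $\eps$ there is a periodic real-analytic field $Y$ on $\{|\mathrm{Im}\,\theta|<1/2,\ |w|<K+1\}$ that satisfies (\ref{Y}), with $\gamma=\kappa/\eps$ and $\eta=e^{-c_1/\eps}$. If $G$ is odd, so is $Y$.
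\end{lemma}

\emph{Proof.} We work on finitely many fixed nested domains between the two in the statement. For complex $s$ put
\[
G_s=\mathrm{id}+sV,\qquad \mathcal T_s\psi=\psi\circ G_s,\qquad \Delta_s^k=(\mathcal T_s-1)^k\,\mathrm{id}.
\]
Since $V$ is Lipschitz, there is an absolute $r>0$ such that, for $|s|\le r/k$, the first $k$ iterates of a point $z$ are defined and lie within $C|V(z)|$ of $z$. So $|\Delta_s^k(z)|\le C2^k|V(z)|$ on this disc. As $\Delta_s^k$ vanishes to order $k$ at $s=0$, Schwarz's lemma gives
\[
|\Delta_s^k|\le C(2k|s|/r)^k|V| .
\]

Let $m=\lfloor r/(4e\eps)\rfloor$ and $X_s=\sum_{k=1}^m(-1)^{k-1}\Delta_s^k/k$. For $|s|\le r/(4m)$ we have $X_s=sV+O(|s|^2|V|)$.

As a formal series in $s$, $\ln\mathcal T_s$ is a vector field with time-one map $G_s$, and $X_s$ agrees with it up to order $m$. The time-one map of $X_s$ therefore differs from $G_s$ by a function that vanishes to order $m+1$ at $s=0$. This difference is $O(|V(z)|)$ for $|s|\le r/(4m)$. By Schwarz's lemma it is $O(e^{-m}|V(z)|)$ at $s=\eps$. The field $Y=X_\eps/\eps$ thus satisfies the first two estimates in (\ref{Y}), and it inherits the symmetries of $G$.

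Put $\chi=\mathrm{div}\,X_\eps+\kappa$. Liouville's formula and Cauchy's estimate give
\[
\int_0^1\chi\circ X_\eps^t\,dt=O(e^{-m}).
\]
The flow moves points by $O(\eps)$. So, by Cauchy's estimate again, shrinking a domain by a sufficiently large multiple of $\eps$ replaces $\sup|\chi|$ by at most $\frac12\sup|\chi|+Ce^{-m}$. We can repeat this $c/\eps$ times. This gives the last estimate in (\ref{Y}), after decreasing $c_1$. \qed

\end{document}
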